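\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pois}{Pois}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Uniqueness of the BP fixed point for the Potts model down to the Kesten--Stigum threshold, for every $q$ at large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the $q$-ary Potts broadcast model with second eigenvalue $\lambda$ on a regular or Poisson tree of mean offspring $d$. Gu and Polyanskiy conjectured that above the Kesten--Stigum threshold $d\lambda^2=1$ the belief propagation (BP) recursion has a unique non-trivial symmetric fixed point, and that boundary irrelevance holds. We prove this for every $q\ge3$ and both signs of $\lambda$, all the way down to the threshold, once $d$ exceeds a constant $d_0(q)$. It follows that in the $q$-community stochastic block model of such a degree, the optimal recovery accuracy can be approached in polynomial time whenever $d\lambda^2>1$.

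Gu and Polyanskiy also conjectured that boundary irrelevance holds below the reconstruction threshold. We disprove this for every $q\ge5$ and every degree $d>1$.

The main step is an inequality for the Gaussian channel with $q$ orthogonal signals, valid for all $q\ge3$. We prove it by reducing the $q$-dimensional integral to a one-dimensional heat flow.
\end{abstract}

\section{Introduction}

\paragraph{Stochastic block model.}
In the symmetric stochastic block model (SBM), each of $n$ vertices receives an independent uniform label $X_v\in[q]$. Two vertices are joined with probability $d(1+(q-1)\lambda)/n$ if their labels agree, and with probability $d(1-\lambda)/n$ otherwise. The \emph{accuracy} of an estimator is the expected fraction of correct labels after the best renaming of the communities.

Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ11} predicted that when $d\lambda^2>1$ an efficient algorithm beats random guessing, and moreover attains the best accuracy of any estimator. The first prediction is a theorem for all $q$ \cite{AS18}. The second is known for $q=2$ \cite{MNS16,ACGP21,YP22}. For $q\ge3$, the results of \cite{CS20,GP23} need $d\lambda^2$ to exceed $1$ by a definite amount, and those of \cite{GP23} also assume a suitable initial estimator.

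\paragraph{Broadcasting on trees.}
Locally the SBM looks like the following model. Take a rooted tree in which each vertex has $D$ children, where either $D=d$ or $D\sim\Pois(d)$ independently. The root gets a uniform color, and colors pass to children through the Potts channel $P_\lambda(j|i)=\lambda\mathbf 1\{i=j\}+(1-\lambda)/q$, where $-\frac1{q-1}\le\lambda\le1$. \emph{Reconstruction} is possible if the colors at depth $k$ retain information about the root as $k\to\infty$.

Reconstruction is possible above the Kesten--Stigum (KS) threshold $d\lambda^2=1$. For $q\ge5$ it is also possible somewhat below it \cite{Sly11,MSS22}. For $q=3,4$ the threshold is sharp at large degree \cite{Sly11,MSS22}, and recent preprints extend this to all degrees for $q=3$ and for $q=4$, $\lambda>0$ \cite{OAI26a,OAI26b}. These results decide whether there is any information about the root. Optimal recovery depends on the finer question below.

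\paragraph{Belief propagation.}
If each child's subtree is observed through a channel $M$, then the root is observed through
\[
\BP(M)=\bE_D\,(M\circ P_\lambda)^{\star D},
\]
where $\star$ combines conditionally independent observations. Following \cite{GP23}, a channel that is symmetric under all permutations of the colors is called an \emph{FMS channel}. Iterating $\BP$ from the identity channel gives an upper bound on the accuracy of all estimators in the SBM. Iterating it from a weak channel describes what an efficient algorithm can do. The two agree if $\BP$ has only one non-trivial FMS fixed point.

\paragraph{Boundary irrelevance.}
Now reveal each color independently with probability $\epsilon$. \emph{Boundary irrelevance} (BI) holds if, for every $\epsilon>0$, the conditional mutual information between the root and the colors at depth $k$, given the tree and the revealed colors up to depth $k$, tends to $0$ \cite{ACGP21,GP23}.

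For $q=2$, uniqueness and BI always hold \cite{YP22}. For general $q$, Gu and Polyanskiy \cite[Theorem 1]{GP23} proved that there is an absolute constant $C$ such that, if
\begin{equation}\label{eq:gp}
d\lambda^2>1+C\max\{\lambda,q^{-1}\}\log q,
\end{equation}
then BI holds and $\BP^k(P)$ has the same limit for all non-trivial FMS channels $P$. For fixed $q$ this leaves a window above the KS threshold that does not shrink as $d\to\infty$. They conjectured that both conclusions hold throughout $d\lambda^2>1$, and that BI holds below the reconstruction threshold. They also asked whether the non-trivial fixed point is unique between the two thresholds.

\paragraph{Our results.}
Our main theorem closes the window for every $q$ at large degree.

\begin{theorem}[Uniqueness down to the KS threshold]\label{thm:main}
For every $q\ge3$ there is $d_0(q)$ such that the following holds on regular and Poisson trees whenever $d\ge d_0(q)$ and $d\lambda^2\ge1$.
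\begin{enumerate}
\item[(a)] Boundary irrelevance holds, and $\BP$ has at most one non-trivial FMS fixed point.
\item[(b)] If $d\lambda^2>1$, this fixed point $M_*$ exists, and $\BP^k(P)\to M_*$ for every non-trivial FMS channel $P$.
\end{enumerate}
\end{theorem}

The constant $d_0(q)$ does not depend on the distance to the threshold. We do not prove the conjecture for $d<d_0(q)$. Our second theorem disproves the other conjecture and answers the question.

\begin{theorem}[Below the KS threshold]\label{thm:below}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $q$, $d$ and the type of tree. Suppose reconstruction is possible at some $\lambda_0\in(-\frac1{q-1},1)$ with $d\lambda_0^2<1$. Then there is an open interval of $\lambda$ on which reconstruction is impossible and boundary irrelevance fails.
\item[(b)] For every $q\ge5$ there is $s_q<1$ with the following property. If $s\in(s_q,1)$, $d\lambda^2=s$ and $d$ is large enough in terms of $q$ and $s$, then $\BP$ has at least two non-trivial FMS fixed points.
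\end{enumerate}
\end{theorem}

By \cite{Sly11,MSS22}, the hypothesis of (a) holds for all $q\ge5$ and all $d>1$.

\paragraph{Applications.}
Let $A_*$ be the probability that the maximum a posteriori rule recovers a uniform input of the channel $M_*$ of the Poisson tree.

\begin{theorem}[Optimal recovery]\label{thm:sbm}
Let $q\ge3$, $d\ge d_0(q)$, $-\frac1{q-1}<\lambda<1$ and $d\lambda^2>1$. Every estimator in the SBM has accuracy at most $A_*+o(1)$. For every $\delta>0$, a randomized polynomial-time algorithm that knows $q,d,\lambda$ and sees only the graph has accuracy at least $A_*-\delta-o(1)$.
\end{theorem}

No initial estimator is assumed. We build one from a recent spectral result of Dong and McKenzie \cite{DM26}.

\paragraph{Our technique.}
As in \cite{Sly11}, at large degree BP is close to a scalar recursion $y\mapsto F(d\lambda^2y)$, where $F$ is the overlap of a Gaussian channel. The fixed points of this recursion were described non-rigorously in \cite{LKZ15}. For $q=2$ the function $F$ is concave. For $q\ge5$ it is convex near $0$, and for $q=4$ it differs from the identity only at third order. We prove that for all $q\ge3$,
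\[
F(\gamma)\le\gamma\quad\Longrightarrow\quad\gamma F'(\gamma)<F(\gamma).
\]
This says that every positive fixed point is stable above the KS threshold. It is a special property of the Potts model: other priors are predicted to have several stable fixed points there \cite{RSZ19}.

A Laplace transform, of the kind used for directed polymers \cite{DS88}, expresses $F$ through the $q$-th power of a single solution of the one-dimensional heat equation. We compute $F''$ by integration by parts, as is done for Tsallis entropy in \cite{Hun22,WYG23}. Its sign is then controlled by two properties of this particular solution. One is a third-derivative inequality, proved by a maximum principle in the spirit of \cite{EMN76}. The other is a delay equation that comes from size-biasing.

To return to finite $d$, we compare two fixed points by the degradation coupling of \cite{ACGP21,GP23}, and we track higher moments precisely enough to be uniform near the threshold.

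\paragraph{Structure of the paper.}
Section~\ref{sec:channels} fixes notation. Section~\ref{sec:gauss} treats the Gaussian channel. Sections~\ref{sec:unique} and~\ref{sec:below} prove Theorems~\ref{thm:main} and~\ref{thm:below}. Appendices~\ref{app:gauss} and~\ref{app:unique} contain the deferred proofs, Appendix~\ref{app:sbm} proves Theorem~\ref{thm:sbm}, and Appendix~\ref{app:disc} lists what remains open.

\section{FMS channels}\label{sec:channels}

For $v\in\bR^q$ write $\av v=q^{-1}\sum_iv_i$. Products of vectors are coordinatewise. We identify a channel with the law of $u=q\pi-1$, where $\pi$ is the posterior of a uniform input. This is a mean-zero law on the simplex $\mathcal K=\{u:\av u=0,\ u_i\ge-1\}$, and FMS channels are the permutation-invariant laws \cite[Section 2]{GP23}. Convergence means weak convergence, and convex combinations are mixtures of laws. The trivial channel is $0$ and the identity channel is $\Id$.

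Write $M[\chi]=\bE_{u\sim M}\chi(u)$, and put
\[
s=d\lambda^2,\qquad f(u)=\frac{\av{u^2}}{q-1},\qquad f(M)=M[f]\in[0,1].
\]
The channel $M\circ P_\lambda$ is the law of $\lambda u$. By Bayes' rule,
\[
(R\star Q)[\chi]=\bE_{u\sim R,\,v\sim Q}\big[(1+\av{uv})\,\chi(u\star v)\big],\qquad u\star v=\frac{(1+u)(1+v)}{1+\av{uv}}-1 .
\]
We write $\wt M\le M$ if $\wt M$ is a degradation of $M$. Equivalently, there is a coupling with $\bE[u\mid\wt u]=\wt u$. In that case $f(M)-f(\wt M)=\bE f(u-\wt u)$, which is positive unless $\wt M=M$.

With revealed colors the recursion is
\[
\BP_\epsilon(M)=\epsilon\Id+(1-\epsilon)\BP(M).
\]
This operator is continuous and monotone. Its iterates from $0$ and from $\Id$ converge to its smallest and largest fixed points. BI says exactly that these coincide for every $\epsilon>0$.

\begin{lemma}\label{lem:linear}
If $M$ is FMS and $y=f(M)$, then $M\ge P_y$ and $f(\BP(M))\ge sy/(1+sy)$.
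\end{lemma}
\begin{proof}
Sampling a color from the posterior turns $M$ into $P_y$. For the second claim, let $u_1,\dots,u_D$ belong to the children, let $u$ belong to the root, and let $\Sigma=\sum_iu_i$. By symmetry, $\bE[u_i\mid\text{root}=j]=\lambda y(qe_j-1)$. Hence $\bE\av{\Sigma u}=(q-1)d\lambda y$ and $\bE\av{\Sigma^2}\le(q-1)(dy+d^2\lambda^2y^2)$. Apply Cauchy--Schwarz.
\end{proof}

\section{The Gaussian channel}\label{sec:gauss}

For $\gamma\ge0$ put $t=q\gamma$. Let $\sN_\gamma$ send $i\in[q]$ to $\sqrt t\,e_i+Z$, where $Z$ is a standard Gaussian vector in $\bR^q$. Let $F(\gamma)=f(\sN_\gamma)$. This function is smooth and increasing, with values in $[0,1)$, and \cite{Sly11}
\begin{equation}\label{eq:taylor}
F(\gamma)=\gamma+\frac{q-4}2\gamma^2+\frac{q^2-18q+42}6\gamma^3+O(\gamma^4).
\end{equation}

\begin{theorem}\label{thm:gauss}
Let $q\ge3$ and $\gamma>0$. If $F(\gamma)\le\gamma$, then $\gamma F'(\gamma)<F(\gamma)$. For $q=3,4$, moreover, $F''<0$ on $(0,\infty)$.
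\end{theorem}

\begin{corollary}\label{cor:scalar}
Let $q\ge3$, $s\ge1$ and $0\le\epsilon<1$. The equation $y=\epsilon+(1-\epsilon)F(sy)$ has at most one positive solution, and $(1-\epsilon)sF'(sy)<1$ at that solution.
\end{corollary}
\begin{proof}
A positive solution satisfies $F(sy)\le y\le sy$. So $(1-\epsilon)sF'(sy)<(1-\epsilon)F(sy)/y\le1$. Thus the right side of the equation crosses the diagonal strictly downward at every positive solution, which can happen only once.
\end{proof}

\subsection{Reduction to one dimension}

Fix $\gamma>0$. Let $W=\exp(\sqrt t\,Z_1-t/2)$ and
\[
\varphi(\xi)=\bE\exp(-e^\xi W),\qquad \xi\in\bR .
\]
A prime on a function of $\xi$ denotes $\partial_\xi$. Put $\kappa=q-1$ and
\begin{gather*}
a=-\varphi'/\varphi,\qquad \alpha=qa,\qquad \eta=1-a'/a,\qquad w=1-\eta,\qquad \nu=\eta',\\
\beta=\eta/\alpha,\qquad m=\eta w+\nu,\qquad \delta=\eta w^2-\nu .
\end{gather*}
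The next four lemmas are proved in Appendix~\ref{app:gauss}.

\begin{lemma}[Pointwise bounds]\label{lem:shape}
We have $0<\eta<1$ and $\nu\ge0$, and $\beta$ is bounded and non-increasing. Moreover
\begin{gather}
0\le\alpha\delta\le q\eta^2\nu,\label{eq:delta}\\
\gamma\alpha w\le\eta^2+\frac{\alpha w}q\log(1+q\beta).\label{eq:clock}
\end{gather}
\end{lemma}

Let $\sE$ denote expectation for the probability density on $\bR$ proportional to $\varpi=a^2\varphi^qe^{-\xi}$.

\begin{lemma}[Derivatives of $F$]\label{lem:formulas}
For every integer $j\ge0$ and every polynomial $P(\eta)$,
\begin{equation}\label{eq:ibp}
\sE[\alpha^{j+1}P]=\sE\big[\alpha^j\big((j+1-(j+2)\eta)P+\nu\,\partial_\eta P\big)\big].
\end{equation}
This also holds for $j=-1$ and $P=\eta$. Furthermore $\sE\beta=F/(1-F)$, and
\begin{align}
\frac{F'}{1-F}&=\sE\Big[\alpha+q\eta^2+\frac\kappa2\alpha\eta\Big],\label{eq:F1}\\
\frac{2F''}{1-F}&=\sE\Big[\alpha(A_0+A_1\nu)-\frac{\kappa^2}2\alpha^2\delta-2q^2m^2\Big],\label{eq:F2}
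\end{align}
where
\begin{align*}
A_0&=2(q-4)+(q^2-9q+24)\eta-2(q^2-6q+12)\eta^2+(3q^2-9q+10)\eta^3-\tfrac32\kappa^2\eta^4,\\
A_1&=\tfrac32\kappa^2\eta^2-6\kappa w .
\end{align*}
\end{lemma}

\subsection{Proof of the inequality}

The sign of $F''$ is governed by the single number $\hat\eta=\sE[\alpha\eta]/\sE\alpha>0$. Define
\[
\rho(z)=\frac{z(2+0.226z)}{9.6+6.7z+0.574z^2}.
\]
This function is increasing on $[0,\infty)$ and is less than $0.394$.

\begin{lemma}\label{lem:concave}
We have $F''(\gamma)<0$ if $q=3$, and also if $q\ge4$ and $\hat\eta>\rho(q-4)$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $q\ge5$ and $F(\gamma)\le\gamma$.
\begin{enumerate}
\item[(a)] Let $0<\gamma_0<1$ and $x_0=\gamma_0/(1-\gamma_0)$. If $\log(1+qx_0)/(qx_0)<1-2\gamma_0$, then $\gamma>\gamma_0$.
\item[(b)] If also $F'(\gamma)\le1$, then $\gamma\ge(q-7)/(q+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauss} given the lemmas]
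For $q=3,4$, Lemma~\ref{lem:concave} gives $F''<0$, and the rest follows. Let $q\ge5$ and $Q(\gamma)=F(\gamma)/\gamma$, so that $Q(0)=1$. Suppose that $Q\le1$ and $Q'\ge0$ at some $\gamma_*>0$. Then the minimum of $Q$ on $[0,\gamma_*]$ is attained at a point $\gamma>0$, where $Q\le1$, $Q'=0$ and $Q''\ge0$. At this point
\[
F(\gamma)\le\gamma,\qquad F'(\gamma)\le1,\qquad F''(\gamma)\ge0 .
\]
We contradict Lemma~\ref{lem:concave} by showing that $\hat\eta>\rho(q-4)$. We use the following constants. The polynomial $V$ is defined below, and its values are rounded.
\[
\begin{array}{c|cccccc}
q&\gamma_0&\theta&\gamma_1&\eta_0&V(\eta_0)&\rho(q-4)<\\\hline
5&1/9&1&0.111&0.135&-0.007&0.132\\
6&1/6&2/3&0.154&0.200&-0.006&0.194\\
7&2/9&1/2&0.194&0.240&-0.013&0.231\\
8,9&7/27&1/3&0.205&0.275&-0.003&0.273\\
10\text{--}12&9/29&1/4&0.246&0.306&-0.002&0.305\\
13\text{--}24&3/7&1/8&0.335&0.352&-0.003&0.350\\
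\ge25&9/13&1/4&0.666&0.400&-0.004&0.394
\end{array}
\]

\textbf{Step 1: $\gamma\ge\gamma_0$.} In the last two rows this is Lemma~\ref{lem:large}(b). In the first five it is Lemma~\ref{lem:large}(a). Since $\log(1+x)/x$ is decreasing, it is enough to check the hypothesis at the smallest $q$ of each row, where it follows from
\[
0.7769<\tfrac79,\quad0.6571<\tfrac23,\quad0.5494<\tfrac59,\quad0.4768<\tfrac{13}{27},\quad0.3789<\tfrac{11}{29}.
\]

\textbf{Step 2: $\hat\eta>\eta_0$.} In every row, $\gamma_1\le\gamma_0-(\theta-1-\log\theta)/q$. Inserting the tangent bound $\log(1+x)\le\theta x+\theta-1-\log\theta$ into \eqref{eq:clock} therefore gives
\[
\gamma_1\alpha w\le\theta\eta+(1-\theta)\eta^2 .
\]
By \eqref{eq:ibp} and $\nu\le\eta w^2$,
\[
\sE[\alpha^2w]=\sE[\alpha((2-3\eta)w-\nu)]\ge\sE[\alpha(2-6\eta+5\eta^2-\eta^3)].
\]
Hence $\sE[\alpha V(\eta)]\ge0$, where
\[
V(\eta)=\theta\eta+(1-\theta)\eta^2-\gamma_1(2-6\eta+5\eta^2-\eta^3).
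\]
The difference between $V$ and its tangent line at $\eta_0$ is $(\eta-\eta_0)^2\big(1-\theta-\gamma_1(5-2\eta_0-\eta)\big)$. It is non-positive on $[0,1]$, because $1-\theta\le\gamma_1(4-2\eta_0)$ in every row. So $V(\eta_0)+V'(\eta_0)(\hat\eta-\eta_0)\ge0$. Since $V(\eta_0)<0<V'(\eta_0)$, we get $\hat\eta>\eta_0>\rho(q-4)$.
\end{proof}

\section{Uniqueness and boundary irrelevance}\label{sec:unique}

Let $S=1+C\log q$ with $C$ as in \eqref{eq:gp}. For $s>S$, Theorem~\ref{thm:main} is contained in \cite[Theorem 1]{GP23}. In this section $s\le S$ and $d$ is large, so $\lambda$ is small. Constants depend only on $q$. The three lemmas below are proved in Appendix~\ref{app:unique}.

\subsection{Comparison with the Gaussian channel}

Test functions are permutation-invariant $C^4$ functions on $\mathcal K$, with the $C^4$ norm $\|\cdot\|$. Call such a function \emph{flat} if it vanishes at $0$ together with its first and second derivatives. On the hyperplane $\av u=0$ there is no non-zero invariant linear form, and every invariant quadratic form is a multiple of $f$. So each test function is the sum of a constant, a multiple of $f$, and a flat function. For FMS channels define
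\[
h(M,\wt M)=\sup\{|M[\psi]-\wt M[\psi]|:\psi\text{ flat},\ \|\psi\|\le1\}.
\]
If $\wt M\le M$, the martingale coupling and Taylor's formula give $h(M,\wt M)\le C(f(M)-f(\wt M))$.

Let $\Delta_v$ be the Laplacian on that hyperplane for the inner product $\av{vv'}$, and put
\[
\cL\chi(u)=\tfrac12\Delta_v\big[(1+\av{uv})\chi(u\star v)\big]\big|_{v=0},\qquad g=\cL f .
\]
This is a second-order operator with polynomial coefficients, and $\cL\chi(0)$ is the coefficient of $f$ in $\chi$. We have $\sN_\gamma\star\sN_{\gamma'}=\sN_{\gamma+\gamma'}$, and It\^o's formula gives
\[
\frac{d}{d\gamma}(R\star\sN_\gamma)[\chi]=(R\star\sN_\gamma)[\cL\chi].
\]
In particular $F'(\gamma)=\sN_\gamma[g]$. By \eqref{eq:taylor},
\begin{equation}\label{eq:g}
g=1+(q-4)f+\text{flat},\qquad\text{and}\qquad \cL g=-14f+\text{flat}\quad\text{if }q=4 .
\end{equation}

For $0\le j\le 5$, let $\BP^{(j)}$ be the BP operator with $d-j$ children in the regular case, and let $\BP^{(j)}=\BP$ in the Poisson case. Let $s_j=s+O(\lambda^2)$ be its mean offspring times $\lambda^2$.

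\begin{lemma}[Difference formula]\label{lem:diff}
Let $M,\wt M$ be FMS channels, $M_\tau=\tau M+(1-\tau)\wt M$, and $j\le3$. Then
\begin{equation}\label{eq:diff}
\BP^{(j)}(M)[\chi]-\BP^{(j)}(\wt M)[\chi]=s_j\big(f(M)-f(\wt M)\big)\int_0^1\BP^{(j+1)}(M_\tau)[\cL\chi]\,d\tau+\mathrm{err},
\end{equation}
where $|\mathrm{err}|\le C|\lambda|\,h(M,\wt M)\|\chi\|$. If $\chi=f$, then $|\mathrm{err}|\le C|\lambda|\,h(M,\wt M)\max\{f(M),f(\wt M)\}$. Also $f(\BP^{(j+1)}(M))\le Cf(M)$.
\end{lemma}

\begin{lemma}[Gaussian approximation]\label{lem:clt}
For each invariant polynomial $\chi$ and each $j$, we have $\BP^{(j)}(M)[\chi]=\sN_{sf(M)}[\chi]+O(|\lambda|)$, uniformly over FMS channels $M$.
\end{lemma}

Near the threshold this approximation is too coarse, and we use the next lemma instead. Put $(c,p)=(q-4,1)$ if $q\ne4$, and $(c,p)=(-7,2)$ if $q=4$.

\begin{lemma}[Small fixed points]\label{lem:small}
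Consider a sequence of models with $d\to\infty$ and $s\to1$. Let $K_1\le K_2$ be distinct FMS channels, where $K_2$ is a fixed point of $\BP_\epsilon$ and $K_1$ is either a fixed point or $0$. Suppose that $y_i=f(K_i)$ tends to $0$ for $i=1,2$. Then
\[
\frac{f(\BP(K_2))-f(\BP(K_1))}{s(y_2-y_1)}=1+\frac c{p+1}\cdot\frac{y_2^{p+1}-y_1^{p+1}}{y_2-y_1}+o(y_2^p+\epsilon).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\textbf{Part (a).} Suppose it fails along a sequence with $d\to\infty$ and $s\in[1,S]$. Then for some $\epsilon\in[0,1)$, depending on $d$, the operator $\BP_\epsilon$ has distinct non-trivial FMS fixed points $\wt M\le M$; we take $M$ to be the largest one. Put $y=f(M)$ and $\wt y=f(\wt M)$, so that $y>\wt y>0$ and $\wt y\ge\epsilon$. Pass to a subsequence along which $s,\epsilon,y,\wt y$ converge, and mark the limits with the subscript $\infty$. By Lemma~\ref{lem:clt}, both $y_\infty$ and $\wt y_\infty$ solve $z=\epsilon_\infty+(1-\epsilon_\infty)F(s_\infty z)$.

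\emph{Case 1: $\wt y_\infty>0$.} Apply \eqref{eq:diff} with $\chi=f$, divide by $y-\wt y$, and use Lemma~\ref{lem:clt} with $\chi=g$. In the limit,
\[
1=(1-\epsilon_\infty)s_\infty\int_0^1F'\big(s_\infty(\tau y_\infty+(1-\tau)\wt y_\infty)\big)\,d\tau .
\]
In particular $\epsilon_\infty<1$. By Corollary~\ref{cor:scalar}, $y_\infty=\wt y_\infty$ and the right side is less than $1$. This is a contradiction.

\emph{Case 2: $\wt y_\infty=0$.} Then $\epsilon\to0$. Lemma~\ref{lem:linear} gives $\wt y\ge1-1/s$, so $s\to1$. Put $A=1/((1-\epsilon)s)\to1$. Lemma~\ref{lem:small} for the pair $(0,\wt M)$ gives
\begin{equation}\label{eq:e1}
A\Big(1-\frac\epsilon{\wt y}\Big)=1+\frac{c\,\wt y^{\,p}}{p+1}+o(\wt y^{\,p}+\epsilon).
\end{equation}
The left side is at most $1$, because $s\ge1$ and $\wt y\le1$. If $q\ge5$, then $c>0$, $p=1$ and $\epsilon\le\wt y$, so the right side eventually exceeds $1$. This is a contradiction.

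Now let $q\in\{3,4\}$, so that $c<0$. Since $F$ is strictly concave with $F'(0)=1$, we have $y_\infty=0$. Lemma~\ref{lem:small} for the pairs $(0,M)$ and $(\wt M,M)$ gives
\begin{align}
A\Big(1-\frac\epsilon y\Big)&=1+\frac{c\,y^p}{p+1}+o(y^p+\epsilon),\label{eq:e2}\\
A&=1+\frac c{p+1}\cdot\frac{y^{p+1}-\wt y^{\,p+1}}{y-\wt y}+o(y^p+\epsilon).\label{eq:e3}
\end{align}
Subtracting \eqref{eq:e2} from \eqref{eq:e3},
\[
A\frac\epsilon y+\frac{|c|}{p+1}\,\wt y\,y^{p-1}\le o(y^p+\epsilon).
\]
Hence $\epsilon=o(y^{p+1})$ and $\wt y=o(y)$. Then \eqref{eq:e3} gives $A=1-(\frac{|c|}{p+1}+o(1))y^p$, whereas \eqref{eq:e1} gives $A\ge1-o(y^p)$. This contradiction proves (a).

\textbf{Part (b).} Choose $0<\zeta<\min\{f(P),1-1/s\}$, so that $P\ge P_\zeta$ by Lemma~\ref{lem:linear}. The same lemma gives $\liminf_kf(\BP^k(P_\zeta))\ge1-1/s$. Hence $\BP^k(P_\zeta)\ge P_\zeta$ for all $k\ge k_0$, for some $k_0$. By monotonicity, $\BP^{j+k}(P_\zeta)\ge\BP^j(P_\zeta)$ for all $j\ge0$ and $k\ge k_0$.

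It follows that $\BP^k(P_\zeta)[\chi]$ converges for every continuous convex $\chi$. So $\BP^k(P_\zeta)$ converges to a non-trivial FMS fixed point. By (a), this is also the limit of $\BP^k(\Id)$. The channels $\BP^k(P)$ lie between these two sequences. \qed

\section{Non-uniqueness below the Kesten--Stigum threshold}\label{sec:below}

\begin{proof}[Proof of Theorem~\ref{thm:below}(a)]
All values of $\lambda$ in this proof lie between $0$ and $\lambda_0$, and we display them as subscripts. The function $(1+\av{uv})f(u\star v)-f(u)-f(v)$ is smooth on $\mathcal K\times\lambda_0\mathcal K$, and it vanishes when $u=0$ or $v=0$. Channels have mean zero, so Taylor's formula in each variable gives a constant $C_0$ with
\[
1+C_0f(R\star Q)\le(1+C_0f(R))(1+C_0f(Q))
\]
whenever $Q$ is supported on $\lambda_0\mathcal K$. Consequently
\[
f(\BP_\lambda(M))\le\big(\exp(C_0d\lambda^2f(M))-1\big)/C_0 .
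\]
So reconstruction is impossible for small $|\lambda|$. Also, since $d\lambda_0^2<1$, there are $y_0>0$ and $s_0<1$ such that $f(\BP_\lambda(M))\le s_0f(M)$ whenever $f(M)\le y_0$. Put $\epsilon=(1-s_0)y_0$. Then, for every $\lambda$:
\begin{enumerate}
\item[(i)] every non-trivial fixed point of $\BP_\lambda$ has $f>y_0$;
\item[(ii)] the smallest fixed point of $\BP_{\lambda,\epsilon}$ has $f\le y_0$.
\end{enumerate}

Reconstruction is monotone in $|\lambda|$ for a fixed sign. Let $\lambda_*\ne0$ be its threshold, with the sign of $\lambda_0$. Let $\lambda_e\in\{1,-\frac1{q-1}\}$ have that sign too. If $|\lambda|<|\lambda_*|$ and $\lambda$ is close enough to $\lambda_*$, then reconstruction is possible at some $\lambda_1=(1-\varrho)\lambda+\varrho\lambda_e$ with $0<\varrho\le\epsilon/d$.

By convexity, $M\circ P_{\lambda_1}\le(1-\varrho)(M\circ P_\lambda)+\varrho\Id$. The probability that some child of the root uses the second component is at most $d\varrho\le\epsilon$. Given that none does, the number of children is $d$ or $\Pois((1-\varrho)d)$, which is stochastically at most $D$. Hence $\BP_{\lambda_1}(M)\le\BP_{\lambda,\epsilon}(M)$ for all $M$.

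The largest fixed point of $\BP_{\lambda,\epsilon}$ therefore dominates a non-trivial fixed point of $\BP_{\lambda_1}$. By (i) it has $f>y_0$, and by (ii) it is not the smallest fixed point. So BI fails at $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}(b)]
Let $s_q=\inf_{\gamma>0}\gamma/F(\gamma)$, which is less than $1$ by \eqref{eq:taylor}. For $s\in(s_q,1)$ there are $0<y_1<y_2<1$ with $F(sy_1)<y_1$ and $F(sy_2)>y_2$. By Lemma~\ref{lem:clt}, for large $d$ we have $f(\BP(M))<y_1$ if $f(M)=y_1$, and $f(\BP(M))>y_2$ if $f(M)\ge y_2$. So the largest fixed point has $f>y_2$.

For an FMS channel $M$ and $y\in[y_1,y_2]$, let $M^y$ be the mixture of $M$ with $0$, or with $\Id$, that has $f(M^y)=y$. Let $\Pi$ be the nearest-point projection of $\bR$ onto $[y_1,y_2]$. The continuous map
\[
(M,y)\mapsto\big(\BP(M^y),\ \Pi(2y-f(\BP(M^y)))\big)
\]
has a fixed point by the Schauder--Tychonoff theorem. The two inequalities above rule out $y\in\{y_1,y_2\}$. Hence $f(M)=y$ and $M=M^y=\BP(M)$. This is a second non-trivial fixed point.
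\end{proof}

\appendix

\section{Proofs in Section~\ref{sec:gauss}}\label{app:gauss}

Write $y=e^\xi$, and let $\bE_y$ be expectation under the law of $W$ tilted by $e^{-yW}$. Then $a=y\bE_yW$, and the derivatives of $a$ are polynomials in the quantities $y^j\bE_yW^j$, without constant term. The tilt is decreasing in $W$, so $\bE_yW\le1$ and $\bE_yW^j/\bE_yW\le\bE W^j$. Hence $0<a\le y$, and the $j$-th derivative of $a$ is at most $Ca(1+y^j)$ in absolute value, uniformly for bounded $t$. Also $\varphi$ decays faster than every power of $y$ as $y\to\infty$. These bounds justify the differentiations and integrations by parts below.

The function $\varphi$ solves $\partial_t\varphi=\frac12(\varphi''-\varphi')$. Therefore
\begin{equation}\label{eq:burgers}
\partial_t\log\varphi=\tfrac12a(a+\eta),\qquad La=0,\qquad\text{where }L=\partial_t-\tfrac12\partial_\xi^2+(a+\tfrac12)\partial_\xi .
\end{equation}

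\subsection{Pointwise bounds}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
The function $\varphi$ is a convolution of log-concave functions, so $a'\ge0$. Also $a-a'=y^2\operatorname{Var}_yW>0$, so $\eta>0$. Since $a''=a(w^2-\nu)$, we have
\[
\Theta:=a''-\frac{(a')^3}{a^2}=a\delta .
\]

\textbf{Step 1: $\delta\ge0$.} Differentiating \eqref{eq:burgers} gives $La'=-(a')^2$ and $La''=-3a'a''$. The function $(x_1,x_2)\mapsto x_2^3/x_1^2$ is convex for $x_1>0$ and $x_2\ge0$. By the chain rule,
\[
L\frac{(a')^3}{a^2}\le\frac{3(a')^2}{a^2}\,La'=-3a'\,\frac{(a')^3}{a^2}.
\]
Thus $L\Theta\ge-3a'\Theta$. At $t=0$ we have $a=y$ and $\Theta=0$. On a bounded time interval, $|\Theta|\le C(y+y^3)$.

Let $U=1+t+e^{8t+4\xi}$, so that $LU>0$. If $\Theta+\varepsilon U$ took a negative value on such an interval for some $\varepsilon>0$, it would attain a negative minimum at a positive time. There $L(\Theta+\varepsilon U)\le0$, whereas $\Theta<0$ gives $L\Theta\ge0$. This is impossible, so $\Theta\ge0$.

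In particular $a''\ge0$. Since $a'/a\to1$ as $\xi\to-\infty$, it follows that $a'>0$ everywhere, that is, $\eta<1$.

\textbf{Step 2: the delay equation.} Size-biasing multiplies $W$ by $e^t$, so $-\varphi'(\xi)=e^\xi\varphi(\xi+t)$. Let a tilde denote evaluation at $\xi+t$. Taking logarithmic derivatives, we get
\[
\eta=\wt a-a,\qquad \nu=\wt a'-a'\ge0 .
\]
Put $r=\eta/(aw)$. Then $1/a'=1/a+r$ and $(\log r)'=-\delta/(\eta w)\le0$. So $r$ and $\beta=rw/q$ are non-increasing. As $\xi\to-\infty$, $\beta$ tends to $(e^t-1)/q$. Using $a$ as the variable of integration on $[\xi,\xi+t]$,
\[
t=\int_a^{\wt a}\Big(\frac1a+r\Big)\,da\le\log\Big(1+\frac\eta a\Big)+r\eta ,
\]
which is \eqref{eq:clock}. Finally,
\[
\wt a'=\frac{\wt a}{1+\wt a\,\wt r}\ge\frac{\wt a}{1+\wt a\,r}=\frac{aw(a+\eta)}{a+\eta^2}.
\]
Subtracting $a'=aw$ gives $\nu\ge a\eta w^2/(a+\eta^2)$, which is the upper bound in \eqref{eq:delta}.
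\end{proof}

\subsection{Derivatives of $F$}

\begin{proof}[Proof of Lemma~\ref{lem:formulas}]
Let $W_1,\dots,W_q$ be independent copies of $W$. Relative to pure noise, the output of $\sN_\gamma$ has density $\frac1q\sum_iW_i$, and the posterior is proportional to $(W_i)$. Using $1/x=\int_0^\infty e^{-yx}dy$,
\[
1-F=q^2\,\bE[\pi_1\pi_2]=q\,\bE\frac{W_1W_2}{\sum_iW_i}=q\int_0^\infty(\bE We^{-yW})^2\varphi^{q-2}\,dy=q\int\varpi\,d\xi .
\]
We have $\varpi'/\varpi=1-2\eta-\alpha$. So $\sE[P']=\sE[(\alpha+2\eta-1)P]$ for functions $P$ of $\xi$ bounded by a polynomial in $y$, together with $P'$. With $\alpha'=\alpha w$ and $\eta'=\nu$, this gives \eqref{eq:ibp}. The case $j=-1$ is allowed because $\beta$ is bounded. In particular,
\begin{equation}\label{eq:basic}
\sE\alpha=1-2\sE\eta,\qquad \sE[\alpha\eta]=\sE[m-\eta^2],\qquad\sE\alpha^2=\sE[\alpha(2-3\eta)].
\end{equation}
Next, $(\varpi/\alpha)'=-\varpi(1+\beta)$, and $\varpi/\alpha\to1/q$ as $\xi\to-\infty$. So $(1-F)(1+\sE\beta)=1$.

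Put $\Lambda=2\alpha w+qm$. By \eqref{eq:burgers},
\[
\partial_\gamma\log\alpha=-\tfrac12\Lambda,\qquad\partial_\gamma\eta=\tfrac12\Lambda',\qquad\partial_\gamma\log\varpi=\tfrac12\alpha(\alpha+q\eta)-\Lambda .
\]
Let $P(\alpha,\eta)$ be a polynomial, with partial derivatives $P_\alpha$ and $P_\eta$. Integrating the term $\Lambda'P_\eta$ by parts,
\[
\frac{2}{1-F}\,\frac d{d\gamma}\big((1-F)\sE P\big)=\sE\Big[\alpha(\alpha+q\eta)P+\Lambda\big({-2P}-\alpha P_\alpha+(\alpha+2\eta-1)P_\eta-(P_\eta)'\big)\Big].
\]
Taking $P=1$ and using \eqref{eq:basic} gives \eqref{eq:F1}.

Now take $P=\alpha+q\eta^2+\frac\kappa2\alpha\eta$. The factor multiplying $\Lambda$ becomes $\frac\kappa2\alpha^2+(2q\eta-q-2)\alpha-2qm$. In the expanded integrand, the coefficient of $\alpha^3$ is $q-\frac\kappa2\eta$. Remove this term by \eqref{eq:ibp} with $j=2$, and substitute $\nu=\eta w^2-\delta$ in the coefficient of $\alpha^2$. The result is
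\[
\frac{2F''}{1-F}=\sE\Big[\alpha^2\Big(B(\eta)-\frac{\kappa^2}2\delta\Big)+\alpha\big(q^2\eta^3+qm((2q+4)\eta-q-6)\big)-2q^2m^2\Big],
\]
where $B=(q-4)+(q^2+6)\eta-(q^2-q+3)\eta^2+\frac{\kappa^2}2\eta^3$. Applying \eqref{eq:ibp} with $j=1$ to $\alpha^2B$ gives \eqref{eq:F2}.
\end{proof}

\subsection{The sign of the second derivative}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
First we show that
\begin{equation}\label{eq:A1}
-\eta A_1\le(q+3)w .
\end{equation}
This says that $(6\eta-1)\kappa-\frac32\kappa^2\eta^3/w\le4$, which is clear for $\eta\le1/6$. Otherwise, the maximum of the left side over real $\kappa$ is $(6-v)^2(v-1)/6$, where $v=1/\eta\in[1,6]$. This is at most $250/81<4$.

By \eqref{eq:delta}, \eqref{eq:A1} and $4\eta w\nu\le m^2$,
\[
-\alpha A_1\delta\le q(q+3)\eta w\nu\le\tfrac14q(q+3)m^2 .
\]
By \eqref{eq:ibp}, $\sE[\alpha\eta^2]=\sE[2\eta m-\eta^2]\le\sE m^2$. In \eqref{eq:F2}, write $\nu=\eta w^2-\delta$ and discard the term containing $\alpha^2\delta$. The last two inequalities then give
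\[
\frac{2F''}{1-F}\le\sE[\alpha\Phi],\qquad\Phi=A_0+A_1\eta w^2-\tfrac14(7q^2-3q)\eta^2 .
\]
For $q=3$,
\[
\Phi=-2-\eta(6-16.5\eta+20\eta^2)-6\eta^4w<0 .
\]
For $q=4+z$ with $z\ge0$, we have $\Phi=\Phi_0+z\Phi_1+z^2\Phi_2$, where
\begin{align*}
\Phi_0&=-14\eta+21\eta^2-18.5\eta^3-22.5\eta^4+13.5\eta^5\\
&=-\eta(14-22.5\eta+29\eta^2)-1.5\,\eta^2w(3\eta-1)^2\le-9.6\eta,\\
\Phi_1&=2-7\eta+0.75\eta^2+6\eta^3-21\eta^4+9\eta^5\\
&=2-\eta(7-1.75\eta+\eta^2+6\eta^3)-\eta^2w(3\eta-1)^2\le2-6.7\eta,\\
\Phi_2&=\eta-3.75\eta^2+4.5\eta^3-4.5\eta^4+1.5\eta^5\\
&=\tfrac{73}{324}-\tfrac{31}{54}\eta-(\eta-\tfrac13)^2\big(\tfrac{73}{36}-2\eta+3.5\eta^2-1.5\eta^3\big)\le0.226-0.574\eta .
\end{align*}
For $\Phi_1$ we used $6\eta^3\ge\frac98\eta-\frac3{16}$. Altogether,
\[
\sE[\alpha\Phi]\le(9.6+6.7z+0.574z^2)\,(\rho(z)-\hat\eta)\,\sE\alpha .\qedhere
\]
\end{proof}

\subsection{Lower bounds on $\gamma$}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
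Put $x=\sE\beta=F/(1-F)$ and $\bar\eta=\sE\eta$.

\textbf{Part (a).} Use \eqref{eq:ibp} with $j=-1$, then $\nu\le\eta w^2$, then Cauchy--Schwarz and \eqref{eq:basic}:
\[
\bar\eta=\sE[\nu/\alpha-\beta\eta]\le x-2\sE[\eta^2/\alpha]\le x-\frac{2\bar\eta^2}{1-2\bar\eta}.
\]
So $\bar\eta\le x/(1+2x)$. Next, divide \eqref{eq:clock} by $\alpha$ and bound $\log(1+q\beta)$ by its tangent at $\beta=x$:
\[
\gamma w\le x\eta+\frac wq\log(1+qx)+(\beta-x)\Big(\eta+\frac w{1+qx}\Big).
\]
In the last term, the first factor is non-increasing with mean zero and the second is non-decreasing. So that term has non-positive mean. We obtain
\[
\gamma\le\frac{\log(1+qx)}q+\frac{x\bar\eta}{1-\bar\eta}\le\frac{\log(1+qx)}q+\frac{x^2}{1+x}.
\]
Since $\gamma\ge F=x/(1+x)$, this gives
\[
J(x):=\frac{qx(1-x)}{1+x}-\log(1+qx)\le0 .
\]
Now $J(0)=0$, and $J'(x)$ has the sign of $q-4-(2q+2)x-qx^2$. So $J$ first increases and then decreases. The hypothesis says that $J(x_0)>0$, so $J>0$ on $(0,x_0]$. Hence $x>x_0$ and $\gamma\ge F>\gamma_0$.

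\textbf{Part (b).} We may assume $\gamma<1$. By \eqref{eq:F1} and \eqref{eq:basic},
\[
\frac\gamma{1-\gamma}\ge\frac{F'}{1-F}-1=\frac{q-5}2\,\bar\eta+\sE\eta^2+\frac\kappa2\,\sE\nu\ge\frac{q-5}2(\bar\eta+\sE\nu).
\]
Since $\log(1+q\beta)\le q\beta$, \eqref{eq:clock} gives $\eta\ge\gamma\alpha w$. By \eqref{eq:basic}, $\sE[\alpha w]\ge1-3\bar\eta-\sE\nu$. Therefore $\bar\eta+\sE\nu\ge\gamma/(1+3\gamma)$. Combining the two bounds gives $2+6\gamma\ge(q-5)(1-\gamma)$, as required.
\end{proof}

\section{Proofs in Section~\ref{sec:unique}}\label{app:unique}

For an FMS channel $R$ and $v$ in a fixed small ball around $0$, put
\[
T_R\chi(v)=\bE_{u\sim R}\big[(1+\av{uv})\chi(u\star v)\big].
\]
This function is invariant and has $C^4$ norm at most $C\|\chi\|$. Its Taylor expansion gives, for $u\in\mathcal K$,
\begin{equation}\label{eq:one}
T_R\chi(\lambda u)=R[\chi]+\lambda^2R[\cL\chi]f(u)+\psi(u),\qquad\psi\text{ flat},\quad\|\psi\|\le C|\lambda|^3\|\chi\| .
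\end{equation}
For $\chi=f$, expand the integrand of $T_Rf$ around $u=0$ and use that $R$ has mean zero. This shows that $T_Rf-f$ has $C^4$ norm at most $Cf(R)$. So in this case $\|\psi\|\le C|\lambda|^3f(R)$.

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Let $R_\tau=\BP^{(j+1)}(M_\tau)$. For both offspring laws, the product rule gives
\[
\frac d{d\tau}\BP^{(j)}(M_\tau)[\chi]=\frac{s_j}{\lambda^2}\,(M-\wt M)\big[T_{R_\tau}\chi(\lambda\,\cdot)\big].
\]
Insert \eqref{eq:one} and integrate over $\tau$. This proves \eqref{eq:diff} with the first error bound, even for $j\le4$. Taking $\wt M=0$ and $\chi=f$ shows that $f(\BP^{(j)}(M))\le Cf(M)$ for $j\le4$. The sharper bound on $\psi$ then gives the second error bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Let $y=f(M)$. For any FMS channel $R$, both $(R\star(M\circ P_\lambda))[\chi]$ and $(R\star\sN_{\lambda^2y})[\chi]$ equal $R[\chi]+\lambda^2yR[\cL\chi]+O(|\lambda|^3)$. Replacing the $D$ factors one at a time,
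\[
(M\circ P_\lambda)^{\star D}[\chi]=\sN_{D\lambda^2y}[\chi]+O(D|\lambda|^3).
\]
Finally, $\sN_\gamma[\chi]$ is Lipschitz in $\gamma$, and $\bE|D\lambda^2-s|=O(|\lambda|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Note that $\epsilon\le y_2$. Let $K$ be any mixture of $0$, $K_1$ and $K_2$, and put $z=f(K)\le y_2$. All estimates are uniform in $K$.

If $\psi$ is flat, then $\cL\psi$ is an invariant $C^2$ function vanishing at $0$. So $|\cL\psi|\le C\|\psi\|f$, and
\[
\big|\BP^{(j)}(K)[\cL\psi]\big|\le C\|\psi\|y_2 .
\]
Apply \eqref{eq:diff} to flat functions and use the fixed point equations. This gives $h(K_i,0)\le C(\epsilon+y_2^2+|\lambda|h(K_i,0))$, and hence
\[
h(K,0)=O(\epsilon+y_2^2).
\]
If $K_1$ is a fixed point, the terms $\epsilon\Id$ cancel in $K_2-K_1$, and the same argument gives $h(K_2,K_1)=O(y_2(y_2-y_1))$.

Now apply \eqref{eq:diff} to the pair $(K_2,K_1)$ with $\chi=f$. Whether $K_1$ is $0$ or a fixed point, the error is $(y_2-y_1)\,o(\epsilon+y_2^2)$. It therefore remains to prove that
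\begin{equation}\label{eq:slope}
\BP^{(1)}(K)[g]=1+cz^p+o(y_2^p+\epsilon),
\end{equation}
since integrating this along the segment from $K_1$ to $K_2$ gives the lemma.

Apply \eqref{eq:diff} to the pair $(K,0)$. For $j\le2$ and fixed flat $\psi$ we get
\[
\BP^{(j)}(K)[f]=(1+o(1))z,\qquad\BP^{(j)}(K)[\psi]=o(y_2).
\]
With \eqref{eq:g}, this proves \eqref{eq:slope} for $q\ne4$. For $q=4$, it shows that $\BP^{(2)}(\tau K+(1-\tau)0)[\cL g]=-14\tau z+o(y_2)$. One more application of \eqref{eq:diff} gives
\[
\BP^{(1)}(K)[g]=1+s_1z\int_0^1\big({-14\tau z}+o(y_2)\big)\,d\tau+o(\epsilon+y_2^2)=1-7z^2+o(\epsilon+y_2^2).\qedhere
\]
\end{proof}

\section{Optimal recovery algorithm}\label{app:sbm}

We prove Theorem~\ref{thm:sbm}. Let $\operatorname{acc}(M)$ be the success probability of the maximum a posteriori rule for a channel $M$. It is continuous in $M$. We use two standard facts, both stated as lemmas in \cite{GP23}. First, for fixed $k$ the labeled radius-$k$ neighborhood of a vertex converges in total variation to the Poisson tree model. Second, given the graph and the labels at distance $k$, the more distant labels change the posterior of that vertex by $o(1)$.

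\paragraph{Upper bound.}
Reveal the labels of $\lfloor n^{1/4}\rfloor$ random vertices. They determine a renaming of a given estimator that is optimal up to $o(1)$. With high probability they avoid the radius-$k$ neighborhood of a random vertex. By the two facts, the accuracy is at most $\operatorname{acc}(\BP^k(\Id))+o(1)$. Let $k\to\infty$.

\paragraph{Spectral input.}
Put $r=q$ if $\lambda>0$ and $r=q-1$ if $\lambda<0$. Let the columns of $\mathbf V$ be orthonormal eigenvectors for the $r$ smallest eigenvalues of the Bethe Hessian
\[
(d-1)I+\mathrm{Deg}-\operatorname{sgn}(\lambda)\sqrt d\,\mathrm{Adj}.
\]
The theorem on outlier eigenspaces in \cite[Section 2]{DM26} gives the following. If $d\lambda^2>1$ and the communities have exactly equal sizes, then there is $c_0>0$ such that, with high probability, these eigenvalues are negative and
\begin{equation}\label{eq:spec}
\big|\mathbf V^\top(\phi_{X_v})_v\big|\ge c_0\sqrt n\,|\phi|\qquad\text{for all }\phi\in\bR^q\text{ with }\av\phi=0 .
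\end{equation}

We need this for community sizes $n_i=n/q+O(\sqrt n)$. Eigenvectors with negative eigenvalues vanish on isolated vertices. So the event depends only on the labeled graph $G^\circ$ induced on the non-isolated vertices, up to isomorphism. Suppose $G^\circ$ has $h_i$ vertices with label $i$. Adding a vertex to community $i$ multiplies the probability of $G^\circ$ by
\[
\frac{n_i+1}{n_i+1-h_i}\,e^{-d+O(n^{-1/2})}.
\]
Since $h_i=(1-e^{-d})n/q+O_P(\sqrt n)$, this factor is $1+O_P(n^{-1/2})$. Hence $O(\sqrt n)$ additions and removals give contiguous laws of $G^\circ$. Rounding $n$ to a multiple of $q$ in the edge probabilities costs $o(1)$ in total variation. So \eqref{eq:spec} holds with high probability for all such sizes.

Give each vertex $v$ a \emph{feature} in $\bR^r$, namely $\sqrt n$ times its row of $\mathbf V$, replaced by $0$ if its norm exceeds a large constant $C_1$. Let $\mu_i$ be the mean feature in community $i$. The truncation changes $\mu_i$ by $O(1/C_1)$. So for some constant $c_1>0$, with high probability,
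\begin{equation}\label{eq:affine}
\Big|\sum_i\phi_i\mu_i\Big|\ge c_1|\phi|\qquad\text{whenever }\av\phi=0 .
\end{equation}

\paragraph{Calibration.}
We use high-degree vertices to align different runs, as in \cite{MNS16,GP23}. Let $U$ be the first $\lfloor n^{1/4}\rfloor$ vertices, and let $G'=G-U$. Call \emph{anchors} the first $\lfloor\log\log n\rfloor$ vertices of $U$ that have at least $\sqrt{\log n}$ neighbors outside $U$. Each vertex of $U$ qualifies with probability $n^{-o(1)}$, and this probability depends on its label only through a factor $1+o(1)$. So with high probability the anchors exist and include every label.

Consider features computed from $G'$, possibly after deleting $O_P(1)$ vertices, which get feature $0$. Given the labels, these features are independent of the edges leaving $U$. By Hoeffding's inequality, with high probability the average feature over the neighbors of each anchor $u$ is
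\[
\lambda\mu_{X_u}+(1-\lambda)\tfrac1q\textstyle\sum_i\mu_i+o(1).
\]
By \eqref{eq:affine}, these $q$ centers are separated. Using the features of $G'$ itself, we can therefore group the anchors by label. Let $u_1,\dots,u_q$ be the first anchors of the groups, in increasing order, and rename the labels so that $X_{u_i}=i$. With high probability this choice is a function of the labels and of the edges leaving $U$.

\paragraph{The estimate at a vertex.}
Fix a depth $k$. Label $U$ arbitrarily. For each $v\notin U$, do the following.
\begin{enumerate}
\item Let $B_v$ be the ball of radius $k-1$ around $v$ in $G'$. Compute features from $G'-B_v$.
\item From the neighbors of $u_1,\dots,u_q$, compute estimates $\hat\mu_i=\mu_i+o(1)$ of the community means of these features.
\item Find an affine map $\ell$ from $\bR^r$ to the zero-sum vectors in $\bR^q$ with $\ell(\hat\mu_i)=e_i-\frac1q\mathbf 1$ for all $i$. By \eqref{eq:affine}, its coefficients can be bounded by a constant. So there is a constant $\zeta>0$, independent of $k$, such that $\frac1q\mathbf 1+\zeta\ell(x)$ is a probability vector whenever $|x|\le C_1$.
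\item For each vertex at distance $k$ from $v$ in $G'$, with feature $x$, draw a color from this probability vector.
\item Run BP on the radius-$k$ neighborhood, treating these colors as outputs of $P_\zeta$. Output the most likely label of $v$.
\end{enumerate}
If a step cannot be carried out, output an arbitrary label. The algorithm runs in polynomial time.

Condition on the labels, on the exploration of $B_v$, on $G'-B_v$, and on the edges leaving $U$. The edges from depth $k-1$ to the rest of $G'$ are still independent. So, up to $o(1)$ in total variation, the vertices at depth $k$ are independent uniform members of their communities. Their drawn colors are therefore independent outputs of $P_\zeta$, up to $o(1)$. The accuracy is thus at least $\operatorname{acc}(\BP^k(P_\zeta))-o(1)$. By Theorem~\ref{thm:main}(b), $\operatorname{acc}(\BP^k(P_\zeta))\ge A_*-\delta$ for a large enough constant $k$. \qed

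\section{Discussions}\label{app:disc}

\paragraph{Small degrees.}
Our proof of Theorem~\ref{thm:main} uses compactness and gives no explicit $d_0(q)$. Smaller degrees need a new idea, because the reduction to one dimension relies on the independence of the $q$ coordinates of the Gaussian noise. The case $q=4$, $\lambda<0$ is especially delicate. On Poisson trees, the cubic coefficient of the recursion at the threshold changes sign at $d\approx22.27$ \cite{RSZ19,MSS22}.

\paragraph{Other side information.}
We proved BI as it is defined in \cite{GP23}, with colors revealed through erasure channels. Under \eqref{eq:gp}, the result of \cite{GP23} allows any non-trivial FMS channel in place of erasures. To reach the KS threshold in that generality by our method, one would need a version of Corollary~\ref{cor:scalar} for the Gaussian channel combined with an arbitrary FMS channel.

\end{document}
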